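\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HQ}{H_\Q}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cyl}{\mathcal{C}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\st}{\!\frown\!}

\begin{document}

\title[Test functions and homology cylinders]{Gaussian test functions and\\ the Lie algebra of homology cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a compact connected oriented surface with at most one boundary component, Habiro and Massuyeau identified the rational Lie algebra of homology cylinders with a Lie algebra of Jacobi diagrams. Their argument rests on the LMO functor. We prove their theorem directly from the Kontsevich integral of tangles, Kirby's theorem and the local rules of clasper calculus.

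The invariant that we use is obtained by pairing the Kontsevich integral with a Gaussian of variance $t$ and setting $t=0$. Handle slides, and the passage to closed surfaces, become changes of variables in this test function. No gluing formula is needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction and statement of the results}

Fix $g\geq0$. We write $\Sigma_g$ for the closed oriented surface of genus $g$, and $\Sigma_{g,1}$ for the complement of an open disk in it. Both have the same first homology group $H$, with intersection form $\omega$. We set $\HQ:=H\otimes\Q$.

\subsection{The Lie algebra of homology cylinders}

A \emph{homology cylinder} is a self-cobordism of a surface which looks like a product in homology. Up to homeomorphism relative to the boundary, homology cylinders over our two surfaces form monoids $\Cyl_{g,1}$ and $\Cyl_g$, where $MM'$ is $M'$ stacked on top of $M$. Let $\Cyl$ be either monoid.

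Surgeries on connected graph claspers with $n$ nodes generate the \emph{$Y_n$-equivalence} of Goussarov and Habiro \cite{Go1,Ha}. Denote by $Y_n\Cyl$ the class of the trivial cylinder. The quotients $\Cyl/Y_n$ are groups, and their commutators make
$$\Gr^Y\Cyl:=\bigoplus_{n\geq1}Y_n\Cyl/Y_{n+1}$$
a graded Lie algebra. The mapping class group acts on it by conjugation.

\subsection{The diagrammatic description}

A \emph{Jacobi diagram} is a finite unitrivalent graph with a cyclic order at each trivalent vertex. Its \emph{degree} is the number of trivalent vertices, its univalent vertices are its \emph{legs}, and a component of degree zero is a \emph{strut}.

Let $\A$ be the $\Q$-vector space spanned by strutless diagrams with legs colored by $\HQ$, modulo the AS, IHX and multilinearity relations. It carries the Moyal--Weyl product: $D\star D'$ is the sum of all ways of gluing some legs of $D$ to some legs of $D'$, with a factor $\omega(x,y)/2$ for each $x$-leg of $D$ glued to a $y$-leg of $D'$.

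The space $\A^<$ is defined in the same way from diagrams with totally ordered legs, with the additional \emph{STU-like relation}
$$D(\cdots x<y\cdots)-D(\cdots y<x\cdots)=\omega(x,y)\,D(\text{the two legs glued}).$$
Its product is disjoint union, the legs of the second factor coming last. Connected diagrams span subspaces $\A^c$ and $\A^{<,c}$, which are closed under commutators. Averaging over all orders of the legs defines $\chi\colon\A\to\A^<$.

A \emph{marked} diagram has one extra leg $\bullet$, which is neither colored nor ordered; the component of $\bullet$ is allowed to be a strut. Let $(\alpha_i,\beta_i)$ be a symplectic basis of $H$. For an ordered marked diagram $D$, we turn $\bullet$ into a trivalent vertex with cyclic order $(\text{old edge},\alpha_i,\beta_i)$, declare the two new legs $\alpha_i<\beta_i$ smaller than all others, and sum over $i$. The result is denoted by $D^\omega$. The elements $D^\omega$ span a subspace $I^<$ of $\A^<$, and we set $I^{<,c}:=I^<\cap\A^{<,c}$.

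\begin{theorem}[Habiro--Massuyeau \cite{HM}]\label{th:main}
Let $g\geq0$. The symmetrization $\chi$ and the clasper surgery map $\psi$ give isomorphisms of graded Lie algebras
$$(\A^c,[-,-]_\star)\overset{\chi}{\longrightarrow}\A^{<,c}\overset{\psi}{\longrightarrow}\Gr^Y\Cyl_{g,1}\otimes\Q.$$
The subspace $I^{<,c}$ is a Lie ideal, and $\psi$ induces an isomorphism
$$\A^{<,c}/I^{<,c}\longrightarrow\Gr^Y\Cyl_g\otimes\Q.$$
These maps are $\Sp(H)$-equivariant, so that the actions on the right extend to $\Sp(\HQ)$. In both cases, the inverse of $\psi$ is given by the leading term of the Kontsevich--LMO invariant.
\end{theorem}

\subsection{Earlier proofs and the present one}

The map $\psi$ goes back to \cite{Ha}, and the difficulty is its injectivity. In \cite{HM} this is deduced from the LMO functor of \cite{CHM}, as it still is in recent accounts such as \cite{FMS}. That route starts from the invariant of Le, Murakami and Ohtsuki \cite{LMO}, in the form of the \AA rhus integral \cite{BGRT}. One then proves a gluing formula, normalizes the invariant to get a functor, shows that the functor is universal, and finally descends it to closed surfaces. For surfaces with boundary, Habegger \cite{Hb} passes instead to string links in homology balls, and Andersen, Bene, Meilhan and Penner \cite{ABMP} use fatgraphs. Both rely on the LMO construction.

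The proof below assumes neither the LMO invariant nor the case $g=0$. It has three steps.
\begin{itemize}
\item We pair the Kontsevich integral of a surgery presentation with a Gaussian of variance $t$. The result is a rational function of $t$. A single estimate at $t=0$ gives invariance under handle slides (\S\ref{sec:inv}).
\item One alternating sum of this invariant is computed. It gives both the injectivity of $\psi$ and the Lie bracket, although the invariant is not known to be multiplicative (\S\ref{sec:bordered}).
\item Two cylinders with the same closure differ by a conjugation of $g$ variables in the test function. Differentiating this conjugation produces $I^<$ (\S\ref{sec:closed}).
\end{itemize}

Several ingredients are borrowed. The tangle attached to a cylinder is that of \cite{CHM}, in the spirit of \cite{Hb}. Gaussian integration and the use of the Baker--Campbell--Hausdorff series come from \cite{BGRT}, and Lemma~\ref{lem:slide} is due to Le, Murakami, Murakami and Ohtsuki \cite{LMMO}. Bar-Natan and Lawrence \cite[\S2.2]{BL}, with help from D.~Thurston, perturbed a linking matrix by a parameter to deal with link relations; this is the closest precedent for our $t$. Proposition~\ref{prop:leading} follows the usual pattern of universality proofs \cite{Le,BGRT,CHM}. The short \S\ref{sec:diagrams} and \S\ref{sec:psi} contain no new results, and are included to make the proof complete.

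\section{Symplectic Jacobi diagrams}\label{sec:diagrams}

In this section, we collect the algebraic facts that we need. Let $V$ be a bilinear form on $\HQ$ such that $V(x,y)-V(y,x)=\omega(x,y)$. For an ordered diagram $D$ with coloring $c$, set
$$\sigma_V(D):=\sum_\pi\ \prod_{\{v<w\}\in\pi}V(c(v),c(w))\cdot D_\pi\ \in\A.$$
Here $\pi$ runs over the sets of disjoint pairs of legs, and $D_\pi$ is obtained by gluing each pair and forgetting the order. Exchanging two consecutive legs only affects the terms in which they are paired. Hence $\sigma_V$ respects the STU-like relation.

\begin{lemma}\label{lem:sigma}
The maps $\chi$ and $\sigma_V$ are bijective, and so are their restrictions to the connected parts. Moreover, $\chi(D\star D')=\chi(D)\chi(D')$.
\end{lemma}

\begin{proof}
Legs can be reordered modulo diagrams with fewer legs, so $\chi$ is onto. The map $\sigma_V\chi$ is the identity modulo diagrams with fewer legs, so it is bijective. The same holds for connected diagrams.

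Now take $V=\omega/2$. Averaging over the orders kills every term with a glued pair, since $\omega$ is skew. Thus $\sigma_V\chi=\id$. For the same reason, only pairs joining $D$ to $D'$ survive in $\sigma_V(\chi(D)\chi(D'))$, and their sum is $D\star D'$.
\end{proof}

\begin{lemma}\label{lem:env}
The algebra $\A^<$ is the enveloping algebra of $\A^{<,c}$. The subspace $I^<$ lies in the ideal generated by the elements $D^\omega$ with $D$ connected.
\end{lemma}

\begin{proof}
As a vector space, $\A$ is the symmetric algebra of $\A^c$. For connected $D_j$, the element $\sigma_V(D_1\cdots D_k)$ is the disjoint union of the $\sigma_V(D_j)$, plus diagrams with fewer components. The first claim follows from the Poincar\'e--Birkhoff--Witt theorem.

For the second, let $D_0$ be the component of $\bullet$ in $D$, and let $D_1$ be the rest. Moving the legs of $D_0$ below those of $D_1$ gives $D^\omega=D_0^\omega D_1$ modulo terms $(D')^\omega$ where $D'$ has fewer components. We conclude by induction.
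\end{proof}

\section{The surgery map $\psi$}\label{sec:psi}

In this section, we recall the rules of clasper calculus and derive from them the existence and surjectivity of $\psi$. We set $U:=\Sigma_{g,1}\times[-1,1]$ and $\mathcal G_n:=(Y_n\Cyl_{g,1}/Y_{n+1})\otimes\Q$.

\subsection{Claspers}

A \emph{$Y$-graph} is an oriented surface made of a node joined by three edges to three \emph{leaves}, which are oriented framed knots. Surgery on it means surgery on six knots: the three leaves $\ell$, and three $0$-framed Borromean rings $b_\ell$ at the node, where $b_\ell$ follows the edge and clasps $\ell$ once. A \emph{$Y$-link} is a disjoint union of $Y$-graphs.

A connected graph clasper with $n$ nodes, or \emph{clasper of degree $n$}, is regarded as a $Y$-link with $n$ components, by cutting each internal edge into a small Hopf link of two leaves. Its other leaves are called \emph{external}. We write $U_G$ for the result of surgery on $G$, and $\{C\}\in\mathcal G_n$ for the class of $U_C$ if $C$ has degree $n$.

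We use the following standard rules \cite{Go2,Ha,GGP}; see also \cite[Appendix A]{MM13}.
\begin{enumerate}
\item[(C1)] A $Y$-graph can be deleted if one of its leaves is $0$-framed and bounds a disk disjoint from everything else.
\item[(C2)] A cylinder $Y_n$-equivalent to $U_G$ is obtained by adding to $G$ disjoint claspers of degree $n$. In $\mathcal G_n$, disjoint union gives the sum.
\item[(C3)] Rerouting an edge does not change $\{C\}$. A half-twist on an edge changes its sign.
\item[(C4)] If a leaf is a band sum of two framed knots, then $\{C\}$ is the sum of the two classes obtained by using each of them as the leaf.
\item[(C5)] The classes $\{C\}$ satisfy the IHX relation.
\item[(C6)] Let $C$ have degree $n-1\geq0$, where degree $0$ means two leaves joined by an edge. Suppose that a leaf bounds, compatibly with its framing, an oriented surface of genus $h$ disjoint from the rest of $C$. Then $U_C\in Y_n\Cyl_{g,1}$, and its class is $\pm\sum_{i=1}^h\{C_i\}$. Here $C_i$ is obtained by replacing that leaf with a node whose two leaves follow the $i$-th pair of a symplectic system of curves on the surface.
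\end{enumerate}
Rule (C6) is Move 10 of \cite{Ha} followed by the zip construction.

\begin{remark}\label{rem:signs}
Our signs are as follows. The Hopf links of internal edges have linking number $+1$. For an orientation-preserving embedding of $U$ in $S^3$, let $V(x,y)$ be the linking number of $x$ with $y$ placed above $x$; then $\omega(x,y)=V(x,y)-V(y,x)$. Other conventions multiply $\psi(D)$ by $-1$ raised to the degree or to the Euler characteristic of $D$, the latter trading $\omega$ for $-\omega$. This does not affect Theorem~\ref{th:main}.
\end{remark}

\subsection{Construction of $\psi$}

Let $D$ be an ordered diagram colored by $H$. We thicken it to a union of claspers $C(D)\subset U$ whose external leaves represent the colors and lie in disjoint horizontal slices, stacked in the order of the legs.

\begin{proposition}\label{prop:psi}
The formula $\psi(D):=\{C(D)\}$ defines a linear surjection $\A^{<,c}_n\to\mathcal G_n$, equivariant under the mapping class group.
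\end{proposition}

\begin{proof}
Let us vary one external leaf $\ell$ of a clasper $C$. A change of framing splits off a small $\pm1$-framed unknot. Turning this unknot over creates a half-twist, so it contributes $0$ by (C3). If $\ell$ is null-homologous in the complement of the other leaves, we move the edges and nodes off a Seifert surface and get $\{C\}=0$ from (C6). By (C3) and (C4), $\{C\}$ is therefore an additive function of the homology class of $\ell$ in the complement of the other leaves.

Suppose that $\ell$ is a meridian of another external leaf $\ell'$. Then $\ell'$ is homologous to the sum of a small meridian of $\ell$ and a knot which misses the disk of $\ell$. The latter contributes $0$ by (C1). Consequently, in any clasper, \emph{a crossing change which raises $\lk(\ell,\ell')$ by one adds the class of the clasper where $\ell$ and $\ell'$ are replaced by an internal edge.}

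It follows that $\{C(D)\}$ depends only on $D$ and is multilinear. It satisfies the STU-like relation because exchanging two consecutive leaves changes their linking number by $V(x,y)-V(y,x)$. The AS and IHX relations follow from (C3) and (C5).

Crossing changes bring the external leaves of any clasper into disjoint slices, modulo claspers with fewer external leaves. So $\psi$ is onto, by (C2) and induction. Finally, conjugating $U_C$ by a homeomorphism $h$ gives $U_{(h\times\id)(C)}$, which proves the equivariance.
\end{proof}

\section{An invariant of homology cylinders}\label{sec:inv}

In this section, we define the invariant $Z$ which will detect the image of $\psi$.

\subsection{The Kontsevich integral}

For a finite set $S$, let $\B(S)$ be the algebra of series of Jacobi diagrams colored by $S$, with struts allowed, modulo AS and IHX. The product is disjoint union, and $u\st v$ denotes a strut. We define $\B(\HQ)$ similarly, with multilinear colors. Symmetrization identifies $\B(S)$ with the space of Jacobi diagrams on oriented intervals indexed by $S$, modulo STU \cite{BN}.

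Let $K$ be the Kontsevich integral of framed oriented parenthesized tangles, defined with a rational even Drinfeld associator. We need the following properties \cite{LM}.
\begin{enumerate}
\item[(K1)] It is an isotopy invariant, compatible with composition and juxtaposition. Cups and caps have the value $\nu^{1/2}$, where $\nu$ is the value of the unknot.
\item[(K2)] It commutes with reversing, deleting and doubling any component.
\item[(K3)] Cut each closed component once, and possibly some arcs as well. The product of the values of the elementary pieces of the tangle is then an element of some $\B(S)$, which we call a \emph{lift}. A lift is the exponential of a series of connected diagrams. When no arc is cut, the struts in this series are $\frac12\sum_{y,y'}\lk(y,y')\,y\st y'$.
\item[(K4)] A $0$-framed Borromean string link has the value $1\pm\mathsf Y$ modulo degree $\geq2$, where $\mathsf Y$ is the tripod with one leg on each strand \cite[Theorem 6.1]{HbM}.
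\end{enumerate}
We recall that a diagram on a single strand slides freely along that strand, and that a diagram with an extra leg summed over all endpoints of the tangle, with signs, vanishes.

Let $\check K(T)$ be $K(T)$ multiplied by $\nu$ on each closed component.

\begin{lemma}[\cite{LMMO}]\label{lem:slide}
Let $T'$ be obtained from $T$ by sliding a component $y$ over a closed component $x$, along a short band where $x$ and $y$ are antiparallel. Let $F$ be a lift of $\check K(T)$ with $x$ and $y$ cut at the band. Doubling $x$ in $F$ and inserting the copy $x'$ into the cut of $y$ gives an element which closes up to $\check K(T')$.
\end{lemma}

\begin{proof}
Let $A$ be the tangle from $x$ to $(xx')y$ made of a vertical strand $x$ and a cup joining $x'$ to $y$. We get $T'$ by doubling $x$ and inserting, at the band, the reflection of $A$ followed by $A$.

Attach a cup below the vertical strand of $A$. This gives a doubled cup, up to one change of parentheses. On diagrams without lower endpoints, the two arguments $t_{12}$, $t_{23}$ of the associator have a central sum $-t_{22}$. So they commute, and the associator acts trivially. By (K1) and (K2), $K(A)$ is thus the double $\Delta(\nu^{1/2})$ on $x,x'$, times $\nu^{-1/2}$ on $x$. The same holds for the reflection of $A$.

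Hence $K(T')$ is obtained from the lift of $K(T)$ by multiplying by $\nu$ on $x$, doubling, inserting the copy, and dividing by $\nu$ on $x$. This is the claim.
\end{proof}

\subsection{Test functions}

A \emph{test function} is a series $f$ of diagrams whose legs carry either a variable $a_y$, with $y\in S$, or a \emph{free} label, that is, an element of $\HQ$ or $\bullet$. For $F\in\B(S)$, let $\langle F,f\rangle$ be the sum of all ways of gluing the $y$-legs of $F$ bijectively to the $a_y$-legs of $f$, for all $y$. A circle without vertices counts as zero.

Our test functions depend on a parameter $1/t$. They have finitely many terms once the degree, the number of free legs and the power of $1/t$ are fixed. So $\langle F,f\rangle$ is a series of diagrams with coefficients in $\Q[[1/t]]$.

Reading a trivalent vertex as a Lie bracket, we can substitute Lie series for the variables. Operations on the strands of $F$ are then adjoint to substitutions in $f$:
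\begin{equation}\label{eq:dict}
\begin{array}{ll}
\text{reversing }y: & a_y\mapsto-a_y,\\
\text{doubling }y\text{ into }y,y': & a_{y'}\mapsto a_y,\\
\text{concatenating }y',y''\text{ into }y:\quad & a_y\mapsto\log(e^{a_{y'}}e^{a_{y''}}).
\end{array}
\end{equation}
Deleting $y$ amounts to using a test function without $a_y$. The last line of \eqref{eq:dict} is the usual formula for concatenation in $\B(S)$; see \cite[\S5]{BGRT}. It shows in particular that concatenation is just a relabeling of legs, modulo terms of higher degree.

Let $X\subset S$, and let $\Lambda$ and $q$ be invertible symmetric $X\times X$ matrices. We consider
$$F=\exp\Big(\frac12\sum_{x,x'\in X}\Lambda_{xx'}\,x\st x'\Big)P,\qquad
f=\exp\Big(-\frac1{2t}\sum_{x,x'\in X}q_{xx'}\,a_x\st a_{x'}\Big)O.$$
Here $P$ has no strut with both ends in $X$, and $O$ is a series with coefficients in $\Q[1/t]$, each of whose struts has a free end. The following is a diagrammatic form of Laplace's method.

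\begin{lemma}\label{lem:laplace}
\begin{enumerate}
\item The coefficients of $\langle F,f\rangle$ are expansions of rational functions of $t$.
\item A term of $O$ with coefficient $t^{-j}$ and with $k$ legs $a_x$, $x\in X$, contributes a function of order at least $k/2-j$ at $t=0$.
\item If $O$ involves neither $t$ nor the $a_x$, $x\in X$, the value at $t=0$ does not depend on $q$. It is obtained by gluing the $X$-legs of $P$ in pairs, with weights given by $-\Lambda^{-1}$, and the other legs of $P$ to $O$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix the degree and the number of free legs of the result. Only finitely many diagrams of $O$ can contribute, and hence only finitely many diagrams of $P$.

In a gluing, the struts of the two exponentials assemble into alternating chains. Closed chains give zero. An open chain joins two legs of $P$ or $O$, and the sum over its length is a geometric series in $-\Lambda q/t$. With $W:=(\Lambda+tq^{-1})^{-1}$, these sums are
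$$P\text{ to }P:\ -W,\qquad O\text{ to }P:\ tq^{-1}W,\qquad O\text{ to }O:\ tq^{-1}W\Lambda,$$
where the second one includes direct gluing. Each coefficient of $\langle F,f\rangle$ is a polynomial in $1/t$ and in the entries of these matrices. At $t=0$, the first matrix is $-\Lambda^{-1}$ and the other two vanish. Since $k$ legs of $O$ need at least $k/2$ chains, all three claims follow.
\end{proof}

\subsection{The invariant}

We regard $U$ as the exterior of a $0$-framed tangle $\gamma$ in a cube. It has $g$ arcs $\gamma_i^-$ with ends on the bottom face and $g$ arcs $\gamma_i^+$ with ends on the top face, and $\gamma_i^-$ clasps $\gamma_i^+$ once, with linking number $+1$. The ends are parenthesized once and for all. Let $\alpha_i$ be the meridian of $\gamma_i^+$ and $\beta_i$ that of $\gamma_i^-$. From now on, $V$ is the form of Remark~\ref{rem:signs} for this embedding, so that
\begin{equation}\label{eq:V}
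V(\alpha_i,\beta_j)=\delta_{ij},\qquad V(\beta_i,-)=0=V(-,\alpha_j).
\end{equation}

Replacing $U$ by $M\in\Cyl_{g,1}$ gives a tangle in a homology cube. We present it as $L\cup\gamma$ in the standard cube, where $L$ is a surgery link and $\gamma$ may now be knotted. Let $X$ be the set of components of $L$. The linking matrix $\Lambda$ of $L$ is invertible; let $\varsigma_\pm$ be its numbers of positive and negative eigenvalues. Writing $a_i^\pm$ for the variable of $\gamma_i^\pm$, we set
\begin{equation}\label{eq:f}
f:=\exp\Big(-\frac1{2t}\sum_{x\in X}a_x\st a_x+\sum_{i=1}^g\big(\alpha_i\st a_i^++\beta_i\st a_i^-\big)\Big).
\end{equation}

By AS, $f$ is unchanged when any one variable $a_x$ is conjugated. So it takes the same value at $a_x=\log(e^ae^b)$ and at $a_x=\log(e^be^a)$. By \eqref{eq:dict}, pairing with $f$ is therefore well defined on diagrams where the strands $x\in X$ are closed into circles. Thus $\langle\check K(L\cup\gamma),f\rangle$ is an isotopy invariant, which can be computed from any lift. By (K3) and Lemma~\ref{lem:laplace}, it is rational in $t$ and regular at $0$. We define
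$$Z(M):=u_+^{-\varsigma_+}u_-^{-\varsigma_-}\,\big\langle\check K(L\cup\gamma),f\big\rangle\big|_{t=0}\ \in\B(\HQ).$$
Here $u_\pm$ is the value at $t=0$ of the same pairing for the $\pm1$-framed unknot alone. It is a series of closed diagrams with constant term $1$.

\begin{proposition}\label{prop:inv}
The series $Z(M)$ depends only on $M$.
\end{proposition}

\begin{proof}
We use Kirby's theorem \cite{Ki} in its version for tangles \cite[\S II.3]{Tu}. Two presentations are related by isotopies, reversals of components of $L$, stabilizations, and slides of a component $y$ of $L\cup\gamma$ over a component $x$ of $L$. A reversal does not change $f$. A stabilization multiplies the pairing by $u_\pm$, which is compensated.

A slide preserves $\varsigma_\pm$. By Lemma~\ref{lem:slide} and \eqref{eq:dict}, the pairings before and after it are those of a single lift $F$ with two test functions.

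If $y\in X$, the new test function is obtained from $f$ by $a_y\mapsto\log(e^{a_y}e^{a_x})$. The linear part of this substitution replaces $q=\id$ by another invertible matrix. The rest multiplies $O$ by $1$ plus terms with coefficient $t^{-j}$, $j\geq1$, and with at least $3j$ legs indexed by $X$.

If $y$ is an arc, cut into $y'$ and $y''$ at the band, then $\log(e^{a_{y'}}e^{a_{y''}})$ is replaced by $\log(e^{a_{y'}}e^{a_x}e^{a_{y''}})$. This adds to $O$ terms which do not involve $t$ and have at least one leg $a_x$.

In both cases, Lemma~\ref{lem:laplace} shows that the value at $t=0$ is unchanged.
\end{proof}

\section{The bordered surface case}\label{sec:bordered}

In this section, we compute the variation of $Z$ under clasper surgery, and we deduce Theorem~\ref{th:main} for $\Sigma_{g,1}$. We set $E:=\exp\big(\sum_i\alpha_i\st\beta_i\big)$, which is the degree zero part of $Z(U)$.

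\subsection{The leading term}

For a $Y$-link $G\subset U$, put
$$[G]:=\sum_{G'\subset G}(-1)^{|G\setminus G'|}Z(U_{G'}).$$
Take one tripod for each component of $G$, so that the legs correspond to the leaves. Let $\Theta(G)\in\A$ be the sum of all ways of gluing some pairs of legs, with weight $\lk(\ell,\ell')$ for each pair, and of coloring each remaining leg by the class $[\ell]\in H$. The two leaves of an internal edge are null-homologous and link only each other, so they must be glued. Therefore
\begin{equation}\label{eq:theta}
\Theta(C(D))=\sigma_V(D).
\end{equation}

\begin{proposition}\label{prop:leading}
There is a universal sign $\epsilon$ such that, for every $Y$-link $G$ with $n$ components,
$$[G]=\epsilon^nE\,\Theta(G)+(\text{terms of degree}>n).$$
\end{proposition}

\begin{proof}
The surgery link of $G$ contains a Borromean string link at each node. If we replace one of them by the trivial string link, the three rings $b_\ell$ become $0$-framed meridians of the leaves and cancel them. So the $2^n$ choices give presentations of the $2^n$ cylinders $U_{G'}$, with the same linking numbers. Listing the rings before the leaves, and writing $N$ for the linking matrix of the leaves, we have
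$$\Lambda=\begin{pmatrix}0&I\\ I&N\end{pmatrix},\qquad-\Lambda^{-1}=\begin{pmatrix}N&-I\\-I&0\end{pmatrix}.$$

By (K3) and (K4), the alternating sum of the lifts is, modulo degree $>n$, the common exponential of struts times one tripod $\pm\mathsf Y$ on the three rings of each node. We apply Lemma~\ref{lem:laplace}(3), noting that the pairing preserves the degree and that $u_\pm$ is $1$ in degree zero.

The struts between arcs of $\gamma$ give $E$. The rings do not link $\gamma$, and the struts between a leaf $\ell$ and $\gamma$ become $\ell\st[\ell]$. Two $\ell$-legs cannot be glued together. A leg $b_\ell$ is either glued to a leg $b_{\ell'}$, with weight $\lk(\ell,\ell')$, or to a strut $\ell\st[\ell]$, with weight $-1$. The number of legs of the second kind has the parity of $n$, and the formula follows.
\end{proof}

Let $C_1,\dots,C_r$ be disjoint claspers. If a sub-$Y$-link $G$ contains a proper nonempty part of some $C_j$, then one of its leaves has lost its Hopf partner, and $[G]=0$ by (C1). Inclusion--exclusion gives
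\begin{equation}\label{eq:expand}
Z(U_{C_1\cup\dots\cup C_r})=\sum_{J\subset\{1,\dots,r\}}\Big[\bigcup_{j\in J}C_j\Big].
\end{equation}
Together with Proposition~\ref{prop:leading}, this has the following consequence.

\begin{lemma}\label{lem:add}
Adding claspers $C_1,\dots,C_r$ of degree $n$ to any family of claspers changes $Z$ by $\epsilon^nE\sum_j\Theta(C_j)$, modulo degree $>n$.\qed
\end{lemma}

\subsection{Proof of Theorem~\ref{th:main} for $\Sigma_{g,1}$}

By (C2) and Lemma~\ref{lem:add}, each $M\in Y_n\Cyl_{g,1}$ determines an element $\lambda_n(M)\in\A_n$ such that
\begin{equation}\label{eq:lambda}
Z(M)=Z(U)+\epsilon^nE\,\lambda_n(M)+(\text{terms of degree}>n).
\end{equation}
The same lemma shows that $\lambda_n$ is additive and invariant under $Y_{n+1}$-equivalence. So it is a linear map on $\mathcal G_n$, and $\lambda_n\psi=\sigma_V$ by \eqref{eq:theta}. Since $\sigma_V$ is injective and $\psi$ is surjective, $\psi$ is bijective, with inverse $\sigma_V^{-1}\lambda_n$.

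We now check the bracket. Let $D,D'$ be connected diagrams colored by $H$, whose degrees add up to $n$, and set $M:=U_{C(D)}$, $M':=U_{C(D')}$. When we apply \eqref{eq:expand} to $MM'$ and to $M'M$, the terms with $|J|\leq1$ are the same. Thus, modulo degree $>n$,
$$Z(MM')-Z(M'M)=[C(DD')]-[C(D'D)]\equiv\epsilon^nE\,\sigma_V(DD'-D'D).$$
Let $M''\in Y_n\Cyl_{g,1}$ represent the commutator of $M$ and $M'$, so that $MM'$ is $Y_{n+1}$-equivalent to $M''M'M$. By Lemma~\ref{lem:add}, the left-hand side is also congruent to $\epsilon^nE\,\lambda_n(M'')$. Hence $[\psi D,\psi D']$ and $\psi[D,D']$ have the same image under $\lambda_n$, and they are equal.

The statement about $\chi$ is Lemma~\ref{lem:sigma}, and the equivariance of $\psi$ is part of Proposition~\ref{prop:psi}.\qed

\section{The closed surface case}\label{sec:closed}

In this section, we finish the proof of Theorem~\ref{th:main}. Gluing a tube $D^2\times[-1,1]$ to $M\in\Cyl_{g,1}$ gives its \emph{closure} $\overline M\in\Cyl_g$. Claspers can be pushed off the tube, so closure maps $Y_n\Cyl_{g,1}$ onto $Y_n\Cyl_g$. It induces an equivariant surjection of Lie algebras
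$$\kappa\colon\Gr^Y\Cyl_{g,1}\otimes\Q\longrightarrow\Gr^Y\Cyl_g\otimes\Q.$$
It remains to show that the kernel of $\kappa\psi$ is $I^{<,c}$.

\subsection{The relations hold}

\begin{lemma}\label{lem:vanish}
The map $\kappa\psi$ vanishes on $I^{<,c}$.
\end{lemma}

\begin{proof}
Let $D$ be a connected marked diagram colored by $H$. As in \cite{HM}, realize it by a clasper $C$ whose leaf $\bullet$ is parallel to $\partial\Sigma_{g,1}$ and lies below the rest of $C$. This leaf bounds a copy of $\Sigma_{g,1}$, so the class of $U_C$ is $\pm\psi(D^\omega)$ by (C6). In the closure it bounds a disk, so $\kappa\psi(D^\omega)=0$.

By Lemma~\ref{lem:env}, $\kappa\psi$ extends to an algebra map from $\A^<$ to the enveloping algebra of its target, and this extension kills $I^<$. A Lie algebra over $\Q$ embeds in its enveloping algebra, whence the lemma.
\end{proof}

\subsection{There are no other relations}

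Let $\A^\bullet$ be the space of series of unordered marked diagrams. Recall that they have no strut, except possibly the one containing $\bullet$. Consider any diagram with a leg $\bullet$, and expand its colors in the basis $(\alpha_i,\beta_i)$. We define $R$ on it as the sum, over all $i$ and all $\beta_i$-legs, of the diagrams obtained by attaching $\bullet$ to the edge of that leg. The new vertex has cyclic order $(\text{edge of }\bullet,\ \text{old edge},\ \beta_i)$.

\begin{lemma}\label{lem:R}
In each degree, $R(E\,\A^\bullet)=E\,\sigma_V(I^<)$.
\end{lemma}

\begin{proof}
Extend $\sigma_V$ to ordered marked diagrams by never pairing $\bullet$. In each degree it maps onto $\A^\bullet$, by induction on the number of legs. It thus suffices to show that $R(E\,\sigma_V(D))=E\,\sigma_V(D^\omega)$.

By \eqref{eq:V}, the new leg $\beta_i$ of $D^\omega$ is never paired with a larger leg. Pairing the two new legs together gives zero by AS. So the new leg $\alpha_i$ is either left alone or glued, with weight $1$, to a $\beta_i$-leg of $D$. The first kind of term arises when $R$ acts on a strut of $E$, and the second when $R$ acts on $\sigma_V(D)$.
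\end{proof}

\begin{lemma}\label{lem:closure}
If $M,M'\in Y_1\Cyl_{g,1}$ have the same closure, then $Z(M')-Z(M)\in R(E\,\A^\bullet)$.
\end{lemma}

\begin{proof}
Let $T=L\cup\gamma$ present $M$. View the cube as the complement in $S^3$ of two balls $B_-$, $B_+$, glued to its bottom and top, and of a tube joining them. After surgery on $L$, the exterior of $B_-\cup B_+\cup\gamma$ is $\overline M$. So $M'$ is the complement in $\overline M$ of another tube from $B_-$ to $B_+$ with the same ends, which we may push off the surgery tori.

Pull $B_-$ along this second tube. We see that $M'$ is presented by a tangle $T'$ obtained from $T$ by extending the $2g$ lower ends in parallel along a framed arc. Equivalently, there is a tangle $T\cup z$, where $z$ is an arc with both ends on the bottom, such that $T'$ is obtained by taking $2g$ copies of $z$ and joining them to the lower ends of $\gamma$ by nested cups.

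Let $F$ be a lift of $\check K(T\cup z)$, multiplied by $\nu^{1/2}$ on $z$ to account for these cups. By (K2), deleting $z$ from $F$ gives a lift of $\check K(T)$. Cabling $z$ and concatenating gives a lift of $\check K(T')$, in which each $\gamma_i^-$ is preceded and followed by oppositely oriented copies of $z$. Let $f_s$ be obtained from \eqref{eq:f} by the substitution
$$a_i^-\longmapsto e^{s\ad a_z}(a_i^-),\qquad i=1,\dots,g,$$
and put $u:=u_+^{-\varsigma_+}u_-^{-\varsigma_-}$. We define
$$Z_s:=u\,\langle F,f_s\rangle\big|_{t=0},\qquad D_s:=u\,\big\langle F,(\bullet\st a_z)f_s\big\rangle\big|_{t=0}.$$
Their coefficients are polynomials in $s$. By \eqref{eq:dict}, for a suitable orientation of $z$, we have $Z_0=Z(M)$ and $Z_1=Z(M')$. Differentiating $f_s$ attaches a leg $a_z$ next to one $\beta_i$-leg in all possible ways. Therefore $dZ_s/ds=\pm R(D_s)$, with a constant sign.

Finally, we claim that $D_s\in E\,\A^\bullet$. In the description of Lemma~\ref{lem:laplace}(3), a strut of $D_s$ which does not contain $\bullet$ is a chain of struts of $F$ and $f_s$. It involves neither $z$ nor $s$, since $a_z$ occurs in no strut of $f_s$. These chains factor out as an exponential, which is the degree zero part of $Z(M)$. That part is $E$, by \eqref{eq:lambda}. This proves the claim, and we conclude by integrating over $s\in[0,1]$.
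\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th:main}]
Let $x\in\A^{<,c}_n$ satisfy $\kappa\psi(x)=0$. After multiplying $x$ by a positive integer, $\psi(x)$ is the class of some $M\in Y_n\Cyl_{g,1}$ with $\overline M\in Y_{n+1}\Cyl_g$. Choose $M'\in Y_{n+1}\Cyl_{g,1}$ with the same closure. By \eqref{eq:lambda}, the degree $n$ part of $Z(M)-Z(M')$ is $\epsilon^nE\,\sigma_V(x)$. Lemmas~\ref{lem:closure} and~\ref{lem:R} give $\sigma_V(x)\in\sigma_V(I^<)$, so that $x\in I^{<,c}$.

With Lemma~\ref{lem:vanish}, this shows that $I^{<,c}$ is the kernel of the equivariant Lie algebra surjection $\kappa\psi$. The inverse of the resulting isomorphism is induced by $\sigma_V^{-1}\lambda_n$.

Lastly, the rule of Lemma~\ref{lem:laplace}(3) is the definition of formal Gaussian integration in \cite{BGRT}. Thus $Z(M)$ is the Kontsevich--LMO invariant of the tangle associated to $M$, and $\lambda_n$ is its leading term.
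\end{proof}

\section{Remarks}

\subsection{The LMO functor}
The functor of \cite{CHM} is obtained from the Kontsevich--LMO invariant by composing with a fixed series, equal to the identity modulo terms of positive degree. This does not change leading terms. So, once the signs of Remark~\ref{rem:signs} are matched, $\sigma_V^{-1}\lambda_n$ is the map called $\mathrm{LMO}$ in \cite{HM}.

\subsection{The Torelli group}
For $g\geq3$, the description in \cite{HM} of the map from the rational Torelli Lie algebra to $\Gr^Y\Cyl_{g,1}\otimes\Q$ follows from Theorem~\ref{th:main}. Indeed, the source is generated in degree one, where the inverse of $\psi$ is the first Johnson homomorphism up to sign \cite{MM03}. We have not revisited the other results of \cite{HM}, such as the computation of this map in degree two or the description of the Malcev Lie algebra.

\end{document}
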